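\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Liouville group without successful Markovian couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
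  We show that the Liouville property of a finitely generated group need not
  come from a Markovian coupling, whichever finite generating set is used. The
  example is a central extension of the lamplighter group which goes back to
  P.~Hall. Every symmetric, finitely supported, irreducible random walk on it
  is diffusive and Liouville, so that two lazy copies can be made to coalesce.
  Under any Markovian coupling, however, the probability that they ever meet is
  exponentially small in their initial distance. This bound has the optimal
  order. It persists if the coupling may look a bounded number of steps ahead
  and pause either walk, but fails for fully supported step distributions with
  arbitrarily light tails. The main ingredients are a length function adapted
  to the centre and an anticoncentration estimate for the lamps in a spatial
  window.
\end{abstract}

\maketitle

\section{Introduction}

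Let $\Gamma$ be a finitely generated group with identity $e$, let $\mu$ be a
probability measure whose support generates $\Gamma$ as a semigroup, and let
$X_s=X_0g_1\cdots g_s$ be the random walk with independent steps of law $\mu$.
The walk is called \emph{Liouville} if all bounded $\mu$-harmonic functions are
constant. Suppose that $\mu(e)>0$. By the zero-two law (see~\cite{Der76}) and
Griffeath's maximal coupling (see~\cite{Gri75,Pit76}), the walk is Liouville if
and only if two copies $X$ and $X'$, started at arbitrary points, can be coupled
in such a way that
\begin{equation}
  \label{eq:success}
  \Prob\left(X_s=X'_s \text{ for all large } s\right)=1.
\end{equation}
Such a coupling is called \emph{successful}.

The maximal coupling in general anticipates the future of the two paths. The
couplings by which Liouville theorems are usually proved are instead built one
step at a time. Both walks are then adapted to a filtration $(\cF_s)$ for which
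\begin{equation}
  \label{eq:immersed}
  \Prob(g_{s+1}=g\mid\cF_s)=\Prob(g'_{s+1}=g\mid\cF_s)=\mu(g),
  \qquad g\in\Gamma,\ s\geq0 .
\end{equation}
We call every coupling with this property \emph{Markovian}. The terms
co-adapted and immersed are also in use (see~\cite{Ken15}), and the pair
$(X,X')$ is not required to be a Markov chain. Successful Markovian couplings
exist on abelian groups, by the constructions of Ornstein~\cite{Orn69} and
Mineka~\cite{Min73}. With suitable generators, the same constructions work on
nilpotent groups and on the lamplighter group $\F\wr\Z$. Markovian couplings
also yield the Liouville property of graphs with non-negative Ollivier
curvature (see~\cite{Mun19}). In the continuum, they succeed for Brownian
motion on manifolds of non-negative Ricci curvature (see~\cite{Ken86}), and for
Brownian motion together with its L\'evy areas (see~\cite{BCK95,Ken07}) or its
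local time at a point (see~\cite{Ken15}).

It is known that~\eqref{eq:immersed} can slow a coupling down. Burdzy and
Kendall gave examples of this in~\cite{BK00}, and Kumar and Ramesh found
in~\cite{KR01} rapidly mixing finite chains on which all Markovian couplings
need exponential time. For the Kolmogorov diffusion and for Brownian motion on
the Heisenberg group, the optimal rate was reached in~\cite{BK16,BGM18} by
couplings which look ahead. All these results concern the speed of coupling for
a given transition kernel. On a group, one can ask the following more basic
question, in which the kernel may also be chosen.

\begin{question}
  \label{q:main}
  Suppose that all symmetric, finitely supported, irreducible random walks on
  $\Gamma$ are Liouville. Does every such walk with $\mu(e)>0$ admit successful
  Markovian couplings from all pairs of starting points? Does at least one of
  them?
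\end{question}

To our knowledge, both parts have been open. In this paper, we show that the
answer to both is negative in a strong quantitative sense. We write $d$ for the
word distance.

\begin{theorem}
  \label{thm:main}
  There is a two-generated central extension $G$ of $\F\wr\Z$ with the
  following property. For every symmetric, finitely supported probability
  measure $\mu$ whose support generates $G$, there are constants $c,C>0$ such
  that the following holds.
  \begin{enumerate}[(i)]
  \item The walk is Liouville and $\E[d(X_0,X_s)]\leq C\sqrt{s}$. If
    $\mu(e)>0$, there is a successful coupling from every pair of starting
    points.
  \item For all $x,x'\in G$ and every Markovian coupling started at $(x,x')$,
    \begin{equation}
      \label{eq:main}
      \Prob\left(X_s=X'_s \text{ for some } s\right)
      \leq C\exp\left(-c\,d(x,x')\right).
    \end{equation}
  \end{enumerate}
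\end{theorem}

Two independent lazy walks meet with probability at least $\exp(-Cd(x,x'))$.
Up to the constant in the exponent, no Markovian coupling on $G$ therefore does
better than the independent one, although the walk escapes no faster than
simple random walk on $\Z$. The assumption of finite support cannot be replaced
by any tail condition; see Remark~\ref{rem:main} for these and related points.
The group $G$ is the reduction modulo two of an example of Hall~\cite{Hal54},
and part~(i) is of a familiar kind (see~\cite{KV83,EF22} for the Liouville
property of lamplighter groups and of group extensions). The new statement is
part~(ii).

Our proof covers a much larger class of couplings. The bound~\eqref{eq:main}
remains true if the coupling may look a bounded number of steps into the future
and may pause either walk for as long as it likes (see
Theorem~\ref{thm:general}). In particular, it holds in continuous time.

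Here is an outline of the argument. An element of $G$ consists of a position, a
lamp configuration and one central bit for each distance $j\geq1$. This bit
records, modulo two, in which order lamps at distance $j$ from each other were
switched. We measure the difference of the two walks by a \emph{width}. It is
the larger of the spatial extent of the disagreement and the largest index of a
wrong central bit. To shrink the disagreement, one of its two ends has to be
cleared. A single walker is unlikely to achieve this, because its switches are
random. Two walkers acting together can do it. But as long as the opposite end
is still wrong, their switches are then copied, by a triangular linear map,
into the central bits of highest index. In both cases the width hardly
decreases, whereas it increases as soon as a walker oversteps the end. The
width thus drifts upwards under every coupling. The general plan of exhibiting
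such a drift for a suitable distance is the one followed in~\cite{KR01}.

The paper proceeds as follows. Section~\ref{s:prelim} introduces the couplings
and the group, and constructs the coupling needed for part~(i).
Section~\ref{s:width} defines the width and proves two estimates for a single
walk. Theorem~\ref{thm:main} and its generalization are proved in
Section~\ref{s:main}.

\section{Preliminaries and notation}
\label{s:prelim}

All intervals are intervals of integers, and the length of $[i,j]$ is $j-i$. A
finite path in $\Z$ \emph{crosses} $[i,j]$ if its minimum is at most $i$ and
its maximum is at least $j$. We begin with the class of couplings to be
considered.

\begin{definition}
  \label{def:coupling}
  Let $L\geq0$ be an integer. An \emph{$L$-coupling} consists of two
  $\mu$-walks $X$ and $X'$ with deterministic starting points and steps $(g_s)$
  and $(g'_s)$, a filtration $(\cF_k)_{k\geq0}$, and two random sequences
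  $(s_k)$ and $(s'_k)$, called clocks, which start at zero and have increments
  in $\{0,1\}$. Writing
  \begin{equation*}
    Y_k=X_{s_k} \qquad\text{and}\qquad Y'_k=X'_{s'_k},
  \end{equation*}
  we require that $(s_k,s'_k,Y_k,Y'_k)$ is adapted and that, conditionally on
  $\cF_k$, each of the two sequences $(g_{s_k+L+i})_{i\geq1}$ and
  $(g'_{s'_k+L+i})_{i\geq1}$ is i.i.d.\ with law $\mu$.
\end{definition}

Nothing is assumed about the joint law of these two sequences. Summing over the
values of a stopping time $\sigma$ shows that the last requirement also holds
with $\sigma$ in place of $k$, on the event $\{\sigma<\infty\}$. A Markovian
coupling is a $0$-coupling with $s_k=s'_k=k$.

Let us now define the group. Let $\mathcal A$ and $\mathcal Z$ be the spaces of
finitely supported functions from $\Z$ and from $\{1,2,\dots\}$, respectively,
to the field $\F$ with two elements. For $z\in\mathcal Z$ we put
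$\deg z=\max\supp z$, with $\deg0=0$. For $f,f'\in\mathcal A$ we set
$(\theta_pf)(x)=f(x-p)$ and define $\beta(f,f')\in\mathcal Z$ by
\begin{equation*}
  \beta(f,f')(j)=\sum_{x\in\Z}f(x+j)f'(x),\qquad j\geq1 .
\end{equation*}
The map $\beta$ is bilinear and invariant under simultaneous shifts of its
arguments. If $f$ and $f'$ are non-zero, then
\begin{equation}
  \label{eq:deg}
  \deg\beta(f,f')\leq\left(\max\supp f-\min\supp f'\right)^+ .
\end{equation}
The group $G$ is the set $\mathcal A\times\mathcal Z\times\Z$ with the product
\begin{equation}
  \label{eq:product}
  (f,z,p)(f',z',p')
  =\left(f+\theta_pf',\ z+z'+\beta(f,\theta_pf'),\ p+p'\right).
\end{equation}
Associativity follows from the bilinearity and shift invariance of $\beta$, and
\begin{equation}
  \label{eq:inverse}
  (f,z,p)^{-1}=\left(\theta_{-p}f,\ z+\beta(f,f),\ -p\right).
\end{equation}
We call $f$ the \emph{lamps} and $p$ the \emph{position} of $(f,z,p)$. The
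elements $(0,z,0)$ form a central subgroup, and the quotient by this subgroup
is $\F\wr\Z$.

Put $a=(1_{\{0\}},0,0)$, $t=(0,0,1)$ and $a_x=t^xat^{-x}=(1_{\{x\}},0,0)$. If
$x_1<\dots<x_m$ are the points of $\supp f$, then by~\eqref{eq:deg}
\begin{equation}
  \label{eq:word1}
  (f,0,p)=a_{x_1}\cdots a_{x_m}t^p .
\end{equation}
An element $z\in\mathcal Z$ can also be regarded as a lamp configuration on the
positive integers. Then $\beta(z,1_{\{0\}})=z$ and $\beta(1_{\{0\}},z)=0$, so
that
\begin{equation}
  \label{eq:word2}
  (0,z,0)=(z,0,0)\,a\,(z,0,0)^{-1}a^{-1}.
\end{equation}
Hence $a$ and $t$ generate $G$. We write $|g|$ for the corresponding word
length and $d(x,x')=|x^{-1}x'|$.

A probability measure on $G$ is \emph{irreducible} if its support generates $G$
as a semigroup. It is \emph{centred} if the position of a step is integrable
with mean zero. For such a measure, the position of the walk is an irreducible
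recurrent random walk on $\Z$. The following proposition is a variant of
Mineka's construction~\cite{Min73}.

\begin{proposition}
  \label{prop:success}
  Let $\mu$ be an irreducible and centred probability measure on $G$ with
  $\mu(e)>0$. Then there is a successful coupling from every pair of starting
  points. If $\supp\mu=G$, this coupling can be chosen Markovian.
\end{proposition}

\begin{proof}
  For $h\neq e$, let $m=m(h)$ be the least positive integer with
  $\mu^{*m}(h)>0$, and put $\alpha=\frac12\min\{\mu^{*m}(e),\mu^{*m}(h)\}>0$.
  In an \emph{$h$-move}, both walks make $m$ steps. The two products of these
  steps have law $\mu^{*m}$. They are coupled so that they form the pairs
  $(e,h)$ and $(h,e)$ with probability $\alpha$ each, and are equal otherwise.
  The individual steps are then sampled from their conditional law given the
  product. If such moves are concatenated according to a rule which depends
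  only on the past, each of the two walks has the correct law.

  First, we perform $t$-moves until the positions agree. This happens almost
  surely, as their difference is a lazy simple random walk. Let $\delta$ be the
  sum of the two lamp configurations at that time. If $\delta\neq0$, we give
  both walks the same steps until the common position is zero, perform a
  $(\delta,0,0)$-move, and repeat. Equal products change neither $\delta$ nor
  the equality of the positions. By recurrence, a move with different products
  eventually occurs, and after it the lamps agree as well.

  Now $h=X_s^{-1}X'_s$ is central and satisfies $h^2=e$. If $h\neq e$, we
  perform $h$-moves. Equal products leave $h$ unchanged, and the first move
  with different products makes the walks meet. From then on they take the same
  steps. If $\supp\mu=G$, then all moves have length one
  and~\eqref{eq:immersed} holds.
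\end{proof}

\section{The width and the window estimates}
\label{s:width}

In this section, we introduce the length function whose evolution will be
followed, and then show that a single walk is unlikely to produce a prescribed
pattern of lamps.

\begin{definition}
  The \emph{width} of $g=(f,z,p)\in G$ is
  \begin{equation*}
    w(g)=\max\left\{\diam\left(\supp f\cup\{0,p\}\right),\ \deg z\right\}.
  \end{equation*}
\end{definition}

\begin{lemma}
  \label{lem:width}
  The width has the following properties.
  \begin{enumerate}[(i)]
  \item For $g,h\in G$, we have $w(gh)\leq w(g)+w(h)$ and $w(g^{-1})=w(g)$.
  \item For $g\in G$, we have $w(g)\leq|g|\leq12w(g)+5$.
  \item Let $g_1,\dots,g_s$ have width at most $K$, and suppose that the
    positions of $g_1\cdots g_i$, $0\leq i\leq s$, lie in $[m,M]$. If
    $g_1\cdots g_s=(f,z,p)$, then $\supp f\subset[m-K,M+K]$ and
    $\deg z\leq M-m+2K$.
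  \end{enumerate}
\end{lemma}

\begin{proof}
  For $g=(f,z,p)$ write $\Lambda_g=\supp f\cup\{0,p\}$. The sets $\Lambda_g$
  and $p+\Lambda_h$ have the point $p$ in common, so their union has diameter
  at most $w(g)+w(h)$. This union contains $\Lambda_{gh}$, as well as the
  supports of both arguments of $\beta$ in~\eqref{eq:product}. Together
  with~\eqref{eq:deg}, this gives subadditivity. By~\eqref{eq:deg}
  and~\eqref{eq:inverse} we have $w(g^{-1})\leq w(g)$ for all $g$, and (i)
  follows.

  As $w(a)=0$ and $w(t)=1$, part~(i) gives the lower bound in~(ii). The
  product~\eqref{eq:word1} is spelled by walking to $\min\Lambda_g$, sweeping
  to $\max\Lambda_g$ while switching lamps, and walking to $p$. Hence
  $|(f,0,p)|\leq4w(g)+1$. In the same way $|(z,0,0)|\leq4w(g)+1$, so that
  $|(0,z,0)|\leq8w(g)+4$ by~\eqref{eq:word2}. The upper bound follows from
  $g=(0,z,0)(f,0,p)$.

  For~(iii), note that a step taken from position $q$ changes lamps only in
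  $[q-K,q+K]$. By~\eqref{eq:product}, it adds to the central coordinate one
  term of degree at most $K$ and one value of $\beta$ whose arguments are
  supported in $[m-K,M+K]$.
\end{proof}

From now on, unless stated otherwise, $\mu$ is a finitely supported,
irreducible and centred probability measure on $G$, and
\begin{equation*}
  K=\max\{w(g)\colon g\in\supp\mu\}\geq1 .
\end{equation*}
Given an $L$-coupling, we write $Y_k=(f_k,z_k,p_k)$ and $u_k=(f_k,z_k,0)$, and
use primes for the second walk. We define the \emph{lamp difference} $\delta_k$
and the \emph{central difference} $\eps_k$ by
\begin{equation*}
  u_k^{-1}u'_k=(\delta_k,\eps_k,0),
\end{equation*}
and let $l_k$ and $r_k$ be the minimum and the maximum of
$\supp\delta_k\cup\{p_k,p'_k\}$. Since
$Y_k^{-1}Y'_k=(\theta_{-p_k}\delta_k,\eps_k,p'_k-p_k)$, the width of the
difference of the two walks is
\begin{equation}
  \label{eq:W}
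  W_k=w\left(Y_k^{-1}Y'_k\right)=\max\{r_k-l_k,\ \deg\eps_k\}.
\end{equation}

\begin{lemma}
  \label{lem:update}
  Let $i\leq k$, $\xi=f_i+f_k$ and $\xi'=f'_i+f'_k$. Then
  \begin{align}
    \label{eq:delta}
    \delta_k&=\delta_i+\xi+\xi',\\
    \label{eq:eps}
    \eps_k&=\eps_i+\beta(\xi,\delta_i)+\beta(\delta_i,\xi')+R .
  \end{align}
  If both positions stay in $[m,M]$ at the times $i,\dots,k$, then $\xi$ and
  $\xi'$ are supported in $[m-K,M+K]$ and the remainder $R$ satisfies
  $\deg R\leq M-m+2K$. Furthermore, $|W_{k+1}-W_k|\leq2K$ for all $k$, and
  \begin{equation}
    \label{eq:frozen}
    W_{k+1}=W_k\qquad\text{whenever}\qquad r_k-l_k<W_k-2K .
  \end{equation}
\end{lemma}

\begin{proof}
  Write $u_k=u_iv$ and $u'_k=u'_iv'$ with $v=(\xi,\gamma,0)$ and
  $v'=(\xi',\gamma',0)$. Then
  $(\delta_k,\eps_k,0)=v^{-1}(\delta_i,\eps_i,0)v'$. By~\eqref{eq:product}
  and~\eqref{eq:inverse}, this is~\eqref{eq:delta} and~\eqref{eq:eps} with
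  \begin{equation*}
    R=\gamma+\gamma'+\beta(\xi,\xi)+\beta(\xi,\xi').
  \end{equation*}
  As $Y_i^{-1}Y_k=(\theta_{-p_i}\xi,\gamma,p_k-p_i)$, and likewise for the
  second walk, the bounds on the supports and on $\deg R$ follow from
  Lemma~\ref{lem:width}(iii) and~\eqref{eq:deg}. The bound on
  $|W_{k+1}-W_k|$ follows from Lemma~\ref{lem:width}(i).

  Finally, suppose that $r_k-l_k<W_k-2K$, so that $W_k=\deg\eps_k$, and apply
  the formulas to the times $k$ and $k+1$. Then $\gamma$ and $\gamma'$ have
  degree at most $K$. The supports of $\xi$, $\xi'$ and $\delta_k$ and the two
  new positions all lie in $[l_k-K,r_k+K]$, an interval of length less than
  $W_k$. Hence $\deg\eps_{k+1}=W_k$ and $r_{k+1}-l_{k+1}<W_k$.
\end{proof}

We now come to the two probabilistic estimates. The first one is uniform in
time, because the randomness it uses is collected site by site.

\begin{lemma}
  \label{lem:window}
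  There are constants $c,C>0$, depending only on $\mu$, with the following
  property. Let $\varphi_s$ and $S_s$ be the lamps and the position of a
  $\mu$-walk started at $e$. Then, for every $s\geq0$, every interval $I$ of
  length $n$ and every $\zeta\colon I\to\F$,
  \begin{equation}
    \label{eq:window}
    \Prob\left((S_0,\dots,S_s)\text{ crosses }I
      \text{ and }\varphi_s|_I=\zeta\right)\leq C\exp(-cn).
  \end{equation}
\end{lemma}

\begin{proof}
  Write $I=[i,i+n]$. We may assume that $n\geq8K$, and hence that $s\geq2$. As
  $\F\wr\Z$ is not abelian, there are $g,h\in\supp\mu$ whose images in
  $\F\wr\Z$ do not commute. The elements $gh$ and $hg$ have the same position,
  so their lamps differ by a non-zero function $\psi$, which is supported in
  $[-2K,2K]$.

  For $0\leq b<\lfloor s/2\rfloor$, the $b$th \emph{block} is the pair of steps
  $(g_{2b+1},g_{2b+2})$. It starts from the position $q_b=S_{2b}$. A block is
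  called \emph{special} if it equals $(g,h)$ or $(h,g)$, which has probability
  $\pi=2\mu(g)\mu(h)$. It is called \emph{fresh} if $q_b\in[i+3K,i+n-3K]$ and
  $q_b\notin\{q_0,\dots,q_{b-1}\}$. Let $N$ be the number of fresh blocks and
  $N^*$ the number of blocks which are both fresh and special. Whether a block
  is fresh is determined by the preceding blocks. Conditioning on the blocks
  one after the other, we therefore get
  \begin{equation}
    \label{eq:mart}
    \E\left[2^{-N^*}(1-\pi/2)^{-N}\right]=1 .
  \end{equation}

  Each of $S_0,\dots,S_s$ is within distance $3K$ of some $q_b$, and
  consecutive points $q_b$ differ by at most $2K$. If the path crosses $I$,
  then every set of $2K$ consecutive integers in $[i+3K,i+n-3K]$ thus contains
  some $q_b$. In this case
  \begin{equation*}
    N\geq N_0:=\lfloor n/(2K)\rfloor-3 .
  \end{equation*}

  Let $\mathcal H$ be the $\sigma$-algebra which records the set of special
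  blocks and all steps outside of these blocks. The points $q_b$ and the
  numbers $N$ and $N^*$ are $\mathcal H$-measurable. Given $\mathcal H$, the
  orders within the special blocks are independent fair bits $\eta_b$, and
  \begin{equation*}
    \varphi_s=\Phi+\sum_{b\text{ special}}\eta_b\,\theta_{q_b}\psi
  \end{equation*}
  for some $\mathcal H$-measurable $\Phi$. For fresh blocks, the functions
  $\theta_{q_b}\psi$ are supported in $I$. They are linearly independent, as
  their supports have distinct minima. Consequently,
  $\Prob(\varphi_s|_I=\zeta\mid\mathcal H)\leq2^{-N^*}$. By~\eqref{eq:mart},
  the probability in~\eqref{eq:window} is at most
  \begin{equation*}
    \E\left[2^{-N^*}1_{\{N\geq N_0\}}\right]\leq(1-\pi/2)^{N_0}. \qedhere
  \end{equation*}
\end{proof}

\begin{lemma}
  \label{lem:good}
  There is $n_0=n_0(\mu,L)$ such that the following holds for $n\geq n_0$ and
  every $L$-coupling. Let $\sigma$ be a stopping time, let $I$ be an
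  $\cF_\sigma$-measurable interval of length $n$, and let $\mathcal S$ be an
  $\cF_\sigma$-measurable set of at most three functions from $I$ to $\F$. On
  $\{\sigma<\infty\}$, let $p(j)$ be the position of $X_{s_\sigma+j}$, and let
  $\xi(j)$ be the sum of the lamps of $X_{s_\sigma}$ and $X_{s_\sigma+j}$.
  Then, with probability at least $19/20$ given $\cF_\sigma$, both of the
  following statements are true.
  \begin{enumerate}[(a)]
  \item The path $(p(0),\dots,p(n^3))$ crosses $[p(0)-20n,p(0)+20n]$.
  \item If $j\leq n^3$ and $(p(0),\dots,p(j))$ crosses $I$, then
    $\xi(j)|_I\notin\mathcal S$.
  \end{enumerate}
  The same holds for the walk $X'$.
\end{lemma}

\begin{proof}
  Let $n>2KL$. We have $X_{s_\sigma+L+j}=X_{s_\sigma}h\widetilde X_j$, where
  $h$ is a product of $L$ elements of $\supp\mu$ and, given $\cF_\sigma$, the
  process $\widetilde X$ is a $\mu$-walk started at $e$. The positions
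  $p(0),\dots,p(L)$ are within distance $KL$ of each other.

  Statement~(a) holds if the position of $\widetilde X$ crosses $[-21n,21n]$
  within $n^3-L$ steps. This position is a centred random walk with finite,
  positive variance. By Donsker's theorem, the probability of~(a) thus tends to
  one as $n\to\infty$.

  Suppose that~(b) fails for some $j$. Then $j>L$, and $(p(L),\dots,p(j))$
  crosses the interval obtained by shortening $I$ by $KL$ at both ends. Hence,
  within $j-L$ steps, $\widetilde X$ crosses a certain interval of length
  $n-2KL$, on which the lamps of $\widetilde X_{j-L}$ equal one of three given
  functions. This interval and these functions are determined by $\cF_\sigma$
  and $h$. We apply Lemma~\ref{lem:window} to each possible value of $h$ and
  $j$. A union bound shows that~(b) fails with conditional probability at most
  \begin{equation*}
    3\,|\supp\mu|^L\,n^3\,C\exp(-c(n-2KL)),
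  \end{equation*}
  which tends to zero as $n\to\infty$.
\end{proof}

\section{Main result}
\label{s:main}

The proof of Theorem~\ref{thm:main} has two parts. We first show that no
$L$-coupling is likely to decrease the width by much. The theorem then follows
by comparing the width with the word length.

\begin{theorem}
  \label{thm:drift}
  Let $\mu$ be finitely supported, irreducible and centred, and let $L\geq0$.
  There are constants $c,C>0$, depending only on $\mu$ and $L$, such that for
  every $L$-coupling and every $v\geq0$,
  \begin{equation}
    \label{eq:drift}
    \Prob\left(W_k\leq v\text{ for some }k\right)
    \leq C\exp\left(-c(W_0-v)\right).
  \end{equation}
\end{theorem}

\begin{proof}
  Fix an integer $n\geq\max\{n_0,4K\}$ and put $W_*=Kn^3+23n$. In Steps~1 to~4,
  we show that for every stopping time $\tau$,
  \begin{equation}
    \label{eq:scale}
    \Prob\left(
      \begin{array}{c}
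        \text{after time $\tau$, the width becomes $\leq W_\tau-5n$}\\
        \text{without having been $\geq W_\tau+5n$ in between}
      \end{array}
      \,\middle|\,\cF_\tau\right)\leq\frac1{10}
  \end{equation}
  on the event $\{\tau<\infty,\ W_\tau\geq W_*\}$. In Step~5, we iterate this
  bound.

  \smallskip
  \textit{Step 1: The good event.}
  By~\eqref{eq:frozen}, the width stays equal to $W_\tau$ up to and including
  the first time $k\geq\tau$ at which $r_k-l_k\geq W_k-2K$. If there is no such
  time, it stays constant forever. We may therefore replace $\tau$ by this
  time. Writing $l$, $r$, $\delta$, $\eps$ and $W$ for the values at time
  $\tau$, we then have
  \begin{equation}
    \label{eq:start}
    W-2K\leq r-l\leq W,\qquad r-l>Kn^3+22n .
  \end{equation}
  Put
  \begin{equation*}
    I_-=[l+n,l+2n],\qquad I_+=[r-2n,r-n],\qquad J=r-l-2n .
  \end{equation*}

  If $\delta(l)=1$, let $\zeta_+$ be the finitely supported function on
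  $[r-2n,\infty)$ which solves
  \begin{equation}
    \label{eq:zetaplus}
    \sum_{y\geq l}\delta(y)\zeta_+(y+j)=\eps(j)\qquad\text{for all }j\geq J .
  \end{equation}
  The $j$th equation expresses $\zeta_+(l+j)$ through $\eps(j)$ and values of
  $\zeta_+$ further to the right. A finitely supported solution thus exists, by
  downward recursion. It is unique, because the support of the difference of
  two solutions cannot have a largest point. In the same way, if $\delta(r)=1$,
  let $\zeta_-$ be the unique finitely supported function on $(-\infty,l+2n]$
  which solves
  \begin{equation}
    \label{eq:zetaminus}
    \sum_{y\leq r}\delta(y)\zeta_-(y-j)=\eps(j)\qquad\text{for all }j\geq J .
  \end{equation}
  We set $\zeta_+=0$ if $\delta(l)=0$, and $\zeta_-=0$ if $\delta(r)=0$. Let
  $\mathcal S_\pm$ consist of the restrictions of $\delta$, $\zeta_\pm$ and
  $\zeta_\pm+\delta$ to $I_\pm$. All these objects are $\cF_\tau$-measurable.

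  We say that a walker is \emph{activated} at the first time $k\geq\tau$ at
  which its position is outside $(l+11n,r-11n)$. This happens either on the
  right or on the left. We apply Lemma~\ref{lem:good} to each walker at its
  activation time, with $(I_+,\mathcal S_+)$ if it is activated on the right
  and with $(I_-,\mathcal S_-)$ otherwise. Let $\Omega_0$ be the event that~(a)
  and~(b) hold for each walker which is ever activated. Then
  $\Prob(\Omega_0\mid\cF_\tau)\geq9/10$. Before its activation, a walker
  changes no lamp in $I_-\cup I_+$. In~(b), its lamp changes may therefore be
  counted from time $\tau$.

  Let $\kappa$ be the first time $k\geq\tau$ at which $W_k\leq W-5n$ or one of
  the two positions is outside $(l-8n,r+8n)$. To prove~\eqref{eq:scale}, it is
  enough to show that
  \begin{equation}
    \label{eq:goal}
    W_\kappa\geq W+5n\qquad\text{on }\Omega_0\cap\{\kappa<\infty\}.
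  \end{equation}
  We work on this event, and write $\xi=f_\tau+f_\kappa$ and
  $\xi'=f'_\tau+f'_\kappa$.

  Call a walker \emph{right} or \emph{left} if it has been activated on that
  side by time $\kappa$. By~(a), a walker leaves $(l-8n,r+8n)$ within $n^3$ of
  its own steps after activation. It thus makes at most $n^3$ steps between its
  activation and time $\kappa$. In view of~\eqref{eq:start}, at all times in
  $[\tau,\kappa]$,
  \begin{equation}
    \label{eq:zones}
    \begin{aligned}
      &\text{a right walker is in }(l+11n,\ r+8n+K),\\
      &\text{a left walker is in }(l-8n-K,\ r-11n),\\
      &\text{any other walker is in }(l+11n,\ r-11n).
    \end{aligned}
  \end{equation}

  \smallskip
  \textit{Step 2: One walker cannot clear an end.}
  We first claim that
  \begin{equation}
    \label{eq:crossed}
    \begin{gathered}
      \text{if $r_\kappa<r-2n$, then some right walker has crossed $I_+$}\\
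      \text{between its activation and time $\kappa$.}
    \end{gathered}
  \end{equation}
  Indeed, suppose that no walker visits $[r-n,\infty)$ during $[\tau,\kappa]$.
  Then $r$ is not one of the initial positions, so $\delta(r)=1$. The lamps at
  $r$ are never switched, and hence $r_\kappa\geq r$. If $r_\kappa<r-2n$, some
  walker must therefore visit $[r-n,\infty)$. By~\eqref{eq:zones} it is a right
  walker, and the visit cannot precede its activation. At time $\kappa$ its
  position is at most $r_\kappa<r-2n$. This proves~\eqref{eq:crossed}.

  Now suppose that at most one walker is right and that $r_\kappa<r-2n$.
  By~\eqref{eq:crossed} and~(b), there is a right walker, and its lamp changes
  on $I_+$ differ from $\delta$. By~\eqref{eq:zones}, the other walker changes
  no lamp in $I_+$. Then~\eqref{eq:delta} shows that $\delta_\kappa$ is not
  identically zero on $I_+$, which contradicts $r_\kappa<r-2n$. The same
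  argument applies at the left end, and we obtain
  \begin{equation}
    \label{eq:ends}
    \begin{aligned}
      r_\kappa&\geq r-2n &&\text{unless both walkers are right},\\
      l_\kappa&\leq l+2n &&\text{unless both walkers are left}.
    \end{aligned}
  \end{equation}

  \smallskip
  \textit{Step 3: Two walkers leave a trace in the centre.}
  We show that $W_\kappa>W-5n$. Suppose not. Then, by~\eqref{eq:start},
  \begin{equation}
    \label{eq:small}
    W_\kappa<r-l-4n<J .
  \end{equation}
  By~\eqref{eq:ends}, the walkers are both right or both left.

  Assume that both are right. By~\eqref{eq:zones}, neither of them starts at
  $l$ or switches the lamp there, so that $\delta(l)=\delta_\kappa(l)=1$.
  Hence~\eqref{eq:small} gives $r_\kappa<r-4n$. We apply Lemma~\ref{lem:update}
  to the times $\tau$ and $\kappa$, with $[m,M]=[l+11n,r+8n+K]$. Together
  with~\eqref{eq:deg}, it shows that
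  \begin{equation*}
    \deg R\leq r-l-3n+3K<J
    \qquad\text{and}\qquad
    \deg\beta(\delta,\xi')\leq r-l-11n+K<J .
  \end{equation*}
  By~\eqref{eq:small}, we also have $\deg\eps_\kappa<J$. For $j\geq J$,
  identity~\eqref{eq:eps} thus becomes
  \begin{equation*}
    0=\eps(j)+\beta(\xi,\delta)(j)
    =\eps(j)+\sum_{y\geq l}\delta(y)\xi(y+j).
  \end{equation*}
  This is the system~\eqref{eq:zetaplus}, so $\xi=\zeta_+$ on $[r-2n,\infty)$.
  As $\delta_\kappa$ vanishes on this half-line, \eqref{eq:delta} gives
  $\xi'=\zeta_++\delta$ there. The restrictions of both $\xi$ and $\xi'$ to
  $I_+$ therefore belong to $\mathcal S_+$. By~\eqref{eq:crossed}, this
  contradicts~(b).

  If both walkers are left, then $\delta(r)=\delta_\kappa(r)=1$ and
  $l_\kappa>l+4n$. With $[m,M]=[l-8n-K,r-11n]$, we now find that $R$ and
  $\beta(\xi,\delta)$ have degree less than $J$. For $j\geq J$,
  identity~\eqref{eq:eps} becomes
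  \begin{equation*}
    0=\eps(j)+\beta(\delta,\xi')(j)
    =\eps(j)+\sum_{y\leq r}\delta(y)\xi'(y-j).
  \end{equation*}
  By~\eqref{eq:zetaminus} and~\eqref{eq:delta}, we get $\xi'=\zeta_-$ and
  $\xi=\zeta_-+\delta$ on $I_-$. As in~\eqref{eq:crossed}, one of the walkers
  has crossed $I_-$ since its activation, and~(b) is contradicted again.

  \smallskip
  \textit{Step 4: The width increases.}
  By Step~3 and the definition of $\kappa$, one of the positions at time
  $\kappa$ is outside $(l-8n,r+8n)$. Suppose that it is at least $r+8n$, the
  other case being analogous. The corresponding walker is right, so
  \eqref{eq:ends} yields $l_\kappa\leq l+2n$. Consequently,
  \begin{equation*}
    W_\kappa\geq(r+8n)-(l+2n)\geq W-2K+6n\geq W+5n .
  \end{equation*}
  This proves~\eqref{eq:goal}, and with it~\eqref{eq:scale}.

  \smallskip
  \textit{Step 5: Iteration.}
  Put $B=5n$ and $\tau_0=0$, and let $\tau_{i+1}$ be the first time $k>\tau_i$
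  with $|W_k-W_{\tau_i}|\geq B$. Define $Z_i=2^{-W_{\tau_i}/B}$ if
  $\tau_i<\infty$ and $Z_i=0$ otherwise. By Lemma~\ref{lem:update}, we have
  $W_{\tau_{i+1}}\geq W_{\tau_i}-2B$ whenever $\tau_{i+1}<\infty$. On
  $\{\tau_i<\infty,\ W_{\tau_i}\geq W_*\}$, the bound~\eqref{eq:scale} thus
  gives
  \begin{equation*}
    \E\left[Z_{i+1}\mid\cF_{\tau_i}\right]
    \leq\left(\frac4{10}+\frac12\right)Z_i\leq Z_i .
  \end{equation*}
  Let $v\geq W_*$, and let $\nu$ be the first index $i$ with $\tau_i<\infty$
  and $W_{\tau_i}\leq v+B$. Then $(Z_{i\wedge\nu})_{i\geq0}$ is a non-negative
  supermartingale. If $W_k\leq v$ for some $k$, then $\nu<\infty$ and
  $Z_\nu\geq2^{-(v+B)/B}$. The maximal inequality yields
  \begin{equation*}
    \Prob\left(W_k\leq v\text{ for some }k\right)\leq2^{1-(W_0-v)/B}.
  \end{equation*}
  For $0\leq v<W_*$, we use this bound with $W_*$ in place of $v$. Altogether,
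  \eqref{eq:drift} holds with $c=(\log2)/B$ and $C=2^{1+W_*/B}$.
\end{proof}

We can now prove Theorem~\ref{thm:main}, with the group $G$ defined
by~\eqref{eq:product}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A symmetric, finitely supported measure whose support generates $G$ is
  irreducible and centred.

  (i) If $\mu(e)>0$, successful couplings exist by
  Proposition~\ref{prop:success}. For a bounded harmonic function $H$, we then
  have
  \begin{equation*}
    |H(x)-H(x')|\leq2\|H\|_\infty\Prob(X_s\neq X'_s)\to0,
  \end{equation*}
  so that the walk is Liouville. As $\mu$ and its average with the point mass
  at $e$ have the same harmonic functions, the Liouville property also holds if
  $\mu(e)=0$. Let $S_i$ be the position of $X_0^{-1}X_i$. Parts~(ii) and~(iii)
  of Lemma~\ref{lem:width} give
  \begin{equation*}
    d(X_0,X_s)\leq24\max_{i\leq s}|S_i|+24K+5,
  \end{equation*}
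  and the bound on $\E[d(X_0,X_s)]$ follows from Doob's inequality.

  (ii) A Markovian coupling is a $0$-coupling, and $X_s=X'_s$ implies $W_s=0$.
  By Lemma~\ref{lem:width}(ii), we have $W_0\geq(d(x,x')-5)/12$.
  Theorem~\ref{thm:drift} with $v=0$ now gives~\eqref{eq:main}.
\end{proof}

\begin{remark}\hfill
  \label{rem:main}
  \begin{enumerate}[1.]
  \item If $\mu(e)>0$, the order in~\eqref{eq:main} is optimal. Indeed,
    $x^{-1}x'$ is a product of at most a constant times $d(x,x')$ elements of
    $\supp\mu$. Under the independent coupling, the first walk takes these
    steps while the second one stays put with probability at least
    $\exp(-Cd(x,x'))$.
  \item By Proposition~\ref{prop:success}, every centred measure with
    $\supp\mu=G$ admits successful Markovian couplings, however fast its tails
    decay. An arbitrarily small perturbation of a finitely supported measure
    can thus destroy~\eqref{eq:main}.
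  \item The obstruction lies in the centre. On the quotient $\F\wr\Z$, a
    centred irreducible measure which charges $e$, $a$ and $t$ admits
    successful Markovian couplings. One first uses $t$-moves, and then corrects
    the lamps one at a time by $a$-moves.
  \item No such obstruction can come from a finitely generated central subgroup
    $Z$ of a group $\Gamma$. Suppose that a finitely supported measure on
    $\Gamma/Z$ charges the identity and admits successful Markovian couplings.
    Lift it to a finitely supported measure which charges $e$ and generators
    $h_1,\dots,h_m$ of $Z$. After coupling in the quotient, the walks differ by
    $h_1^{k_1}\cdots h_m^{k_m}$, and $h_i$-moves of length one bring the
    exponents to zero one after the other. By induction, every finitely
    generated nilpotent group has a positive answer to the second part of
    Question~\ref{q:main}.
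  \end{enumerate}
\end{remark}

Theorem~\ref{thm:drift} contains more than was needed above. The measure need
not be symmetric, the coupling may look ahead and pause, and the walks are even
unlikely to come much closer than they were at the start.

\begin{theorem}
  \label{thm:general}
  Let $\mu$ be a finitely supported, irreducible and centred probability
  measure on $G$, and let $L\geq0$. There are constants $c,C>0$ such that every
  $L$-coupling started at $(x,x')$ satisfies
  \begin{equation*}
    \Prob\left(d(Y_k,Y'_k)\leq\tfrac1{24}d(x,x')\text{ for some }k\right)
    \leq C\exp\left(-c\,d(x,x')\right).
  \end{equation*}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:width}(ii), we have $W_k\leq d(Y_k,Y'_k)$ and
  $W_0\geq(d(x,x')-5)/12$. Apply Theorem~\ref{thm:drift} with $v=d(x,x')/24$.
\end{proof}

For example, a co-adapted coupling of two continuous time $\mu$-walks, observed
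at the jump times of the pair, is a $0$-coupling, so that~\eqref{eq:main} holds
in continuous time. Theorem~\ref{thm:general} also shows that, for finitely
supported $\mu$, moves of unbounded length cannot be avoided in
Proposition~\ref{prop:success}. Finally, if $\mu$ is finitely supported and
irreducible but not centred, then the position is transient and each lamp is
eventually constant. By the classical argument of Kaimanovich and
Vershik~\cite{KV83}, the walk is then not Liouville. Hence no finitely
supported irreducible measure on $G$ admits successful Markovian couplings from
all pairs of starting points.

\end{document}
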